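\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Baire}{\omega^\omega}
\newcommand{\Zom}{\mathbb{Z}^\omega}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^\frown}

\title[Closed Haar-positive subsets]{Closed Haar-positive subsets via continuous selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Elekes, Po\'or and Vidny\'anszky that an analytic subset of $\mathbb{Z}^\omega$ is Haar-null whenever all of its closed subsets are. The main tool is the observation that a decreasing family of nonempty closed subsets of $\omega^\omega$, indexed by $\omega^\omega$, has a continuous selector.
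\end{abstract}

\maketitle

Haar measure is available only in locally compact groups, but its null sets have a counterpart in every Polish group. The notion is due to Christensen \cite{chr} and was rediscovered by Hunt, Sauer and Yorke \cite{hsy}. In the abelian case it reads as follows.

\begin{definition}
A subset $S$ of an abelian Polish group $G$ is \emph{Haar-null} if, for some universally measurable $U \supset S$ and some Borel probability measure $\mu$ on $G$, all translates of $U$ are $\mu$-null.
\end{definition}

We refer to \cite{survey} for the theory and its applications. Much of the regularity of Haar measure is lost in this setting. Elekes and Vidny\'anszky \cite{ev} showed that a Borel Haar-null set need not lie in a $G_\delta$ Haar-null set. Approximation from inside by compact sets fails too, as all compact subsets of $\Zom$ are Haar-null. However, Elekes, Po\'or and Vidny\'anszky \cite{epv} proved that in $\Zom$ one can approximate from inside by closed sets:

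\begin{theorem}\label{t:main}
If $A \subset \Zom$ is analytic and not Haar-null, then there is a closed set $C \subset A$ that is not Haar-null.
\end{theorem}

Their proof codes measures, translations and compact sets by the points of a dominating Borel subset of $\Baire$. The structure theorem of Brendle, Hjorth and Spinas \cite{bhs} for dominating analytic sets, together with the continuity of Borel maps on suitable Laver trees, then provides a closed dominating set on which the decoding is continuous.

The proof given here needs neither of these theorems, and no coding or uniformization. We ask a compact subset of $A$ to work for \emph{all} measures on a given box at once. This requirement is monotone in the box, and monotonicity lets us choose the compact set continuously by a short recursion (Lemma \ref{l:select}). Apart from basic measure theory, we only use that analytic sets are universally measurable.

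From \cite{epv} we keep the plan of obtaining $C$ as a union of compact sets that depend continuously on a parameter and move off to infinity with it. We also keep the use of the Borel--Cantelli lemma to push them away from the origin. The averaging over boxes in Lemma \ref{l:box} comes from Solecki \cite{solecki} and Nagy \cite[Theorem 3.1]{nagy}. We prove everything that we need from these papers.

\section{Preliminaries}

Our notation follows \cite{kechris}. For sequences of integers, $\leq$, $|\cdot|$ and $\sup$ are taken coordinatewise, and $x+m$, for $m\in\omega$, is the sequence $n \mapsto x(n)+m$. If $u \in \omega^{<\omega}$, then $[u]$ is the set of its extensions in $\Baire$. For $b \in \Baire$ we consider the compact box
\[
B_b=\{x \in \Zom : |x| \leq b\}.
\]
A sequence of points of $\Baire$ or $\Zom$ is \emph{bounded} if it lies in such a box. Convergent sequences are bounded, and bounded sequences have a supremum and a convergent subsequence.

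By a \emph{measure} we mean a completed Borel probability measure on $\Zom$. Every measure is inner regular with respect to compact sets, and analytic sets are universally measurable \cite[Theorems 17.11 and 21.10]{kechris}. In particular, an analytic set is non-Haar-null exactly when every measure is positive on some translate of it. The \emph{uniform measure} on a product of nonempty finite intervals of $\mathbb{Z}$ is the product of their normalized counting measures.

The next fact is the usual capacitability argument of Choquet (see \cite[Section 30]{kechris}).

\begin{fact}\label{f:cap}
Let $\pi:\Baire \to \Zom$ be continuous and let $\nu$ be a measure with $\nu(\pi(\Baire))>0$. Then $\nu(\{\pi(y): y \leq g\})>0$ for some $g \in \Baire$.
\end{fact}

\begin{proof}
Fix $0<\varepsilon<\nu(\pi(\Baire))$. By continuity of $\nu$ along increasing unions, we can choose $g(0),g(1),\dots$ in turn so that each of the analytic sets $A_i=\{\pi(y): y(n) \leq g(n) \text{ for all } n<i\}$ has measure greater than $\varepsilon$. These sets decrease, so $\nu(\bigcap_i A_i) \geq \varepsilon$. If $x \in \bigcap_i A_i$, then points $y_i$ witnessing $x \in A_i$ form a bounded sequence, and any of its accumulation points $y$ satisfies $y \leq g$ and $\pi(y)=x$.
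\end{proof}

\section{Continuous selection}

It is well known that monotone maps $\Baire \to \omega$ are locally bounded, because convergent sequences in $\Baire$ have a supremum. Arguments of this kind are standard in the study of cofinal types; see, e.g., \cite{st,banakh}. The following lemma is obtained by iterating one.

\begin{lemma}\label{l:select}
Let $R_b$, for $b \in \Baire$, be nonempty closed subsets of $\Baire$ such that $b \leq c$ implies $R_c \subset R_b$. Then there is a continuous map $\gamma:\Baire \to \Baire$ with $\gamma(b) \in R_b$ for all $b$.
\end{lemma}

\begin{proof}
For $u \in \omega^{<\omega}$ let $\|u\|$ be the sum of its entries. Call $u$ \emph{good for $b$} if $R_c$ meets $[u]$ for every $c$ that agrees with $b$ on the first $\|u\|$ coordinates. The empty sequence is good for every $b$.

If $u$ is good for $b$, then so is $u\conc k$ for some $k \in \omega$. Otherwise, for each $k$ there is a $c_k$ that agrees with $b$ on the first $\|u\|+k$ coordinates and for which $R_{c_k}$ misses $[u\conc k]$. Since $c_k \to b$, the supremum $c=\sup_k c_k$ exists, and it agrees with $b$ on the first $\|u\|$ coordinates. But $R_c \subset \bigcap_k R_{c_k}$ misses $\bigcup_k[u\conc k]=[u]$, a contradiction.

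Hence we can define $\gamma(b)(i)$ recursively as the least $k$ such that $(\gamma(b)\res i)\conc k$ is good for $b$. The closed set $R_b$ meets every $[\gamma(b)\res i]$, so it contains $\gamma(b)$. In computing $u=\gamma(b)\res i$ we only test sequences $v$ with $\|v\| \leq \|u\|$, and the outcomes depend only on the first $\|u\|$ coordinates of $b$. Thus $\gamma$ is continuous.
\end{proof}

\section{The main result}

We first show that a single measure can stand in for all the measures on a box.

\begin{lemma}\label{l:box}
Let $A \subset \Zom$ be analytic and not Haar-null, and let $b \in \Baire$. There are a measure $\nu$ with $\nu(A)>0$ and a number $\delta>0$ such that
\begin{enumerate}
\item\label{i:far} for $\nu$-almost every $x$ there is an $m \in \omega$ with $b \leq |x|+m$;
\item\label{i:average} for every Borel set $S \subset \Zom$ and every measure $\mu$ with $\mu(B_b)=1$ there is a $t \in \Zom$ with $\mu(S-t) \geq \delta\nu(S)$.
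\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the uniform measure on $Q=\prod_n I_n$, where $I_n$ is an interval with $2^n(2b(n)+1)$ elements. As $A$ is not Haar-null, we can translate $Q$ so that $\nu(A)>0$. Since $\nu(\{x:|x(n)| \leq b(n)\}) \leq 2^{-n}$, the Borel--Cantelli lemma gives \eqref{i:far}.

Let $J_n$ be $I_n$ lengthened by $b(n)$ at both ends, and let $\rho$ be the uniform measure on $\prod_n J_n$. We have $|J_n|/|I_n| \leq 1+2^{-n}$, so $\delta=\prod_n |I_n|/|J_n|$ is positive. If $z \in B_b$, then $Q-z \subset \prod_n J_n$, and the restriction of $\rho$ to $Q-z$ is $\delta$ times the uniform measure on $Q-z$. Therefore $\rho(S-z) \geq \delta\nu(S)$, and by Fubini's theorem
\[
\int \mu(S-t)\,d\rho(t)=\int \rho(S-z)\,d\mu(z) \geq \delta\nu(S).
\]
This gives \eqref{i:average}.
\end{proof}

We turn to the theorem. For each $b$ we will find a compact subset of $A$ that lies far from the origin and has a translate of positive measure for each measure on $B_b$. Lemma \ref{l:select} will make this choice continuous in $b$, and $C$ will be a union of the chosen sets.

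\begin{proof}[Proof of Theorem \ref{t:main}]
Write $A=\pi(\Baire)$ with $\pi$ continuous. For $b,g \in \Baire$ put
\[
L(b,g)=\{\pi(y): y \leq g \text{ and } b \leq |\pi(y)|+g(0)\}.
\]
This is a compact subset of $A$, increasing in $g$ and decreasing in $b$. Moreover,
\begin{equation}\label{e:closed}
\text{the set } \{(b,g,x): x \in L(b,g)\} \text{ is closed.}
\end{equation}
Indeed, if $(b_j,g_j,x_j) \to (b,g,x)$ and $y_j$ witnesses $x_j \in L(b_j,g_j)$, then $y_j \leq \sup_i g_i$, and any accumulation point of $(y_j)$ witnesses $x \in L(b,g)$.

Let $R_b$ be the set of those $g \in \Baire$ for which every measure $\mu$ with $\mu(B_b)=1$ admits a $t \in \Zom$ with
\[
\mu(L(b,g)-t) \geq 2^{-g(0)}.
\]

\begin{lemma}\label{l:family}
The sets $R_b$ are nonempty and closed, and $b \leq c$ implies $R_c \subset R_b$.
\end{lemma}

\begin{proof}
The last assertion holds because $B_b \subset B_c$ and $L(c,g) \subset L(b,g)$.

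To see that $R_b \neq \emptyset$, take $\nu$ and $\delta$ from Lemma \ref{l:box}. By Fact \ref{f:cap} there is a $g$ such that $K=\{\pi(y):y \leq g\}$ has positive $\nu$-measure. By \eqref{i:far}, every large enough $m \geq g(0)$ satisfies
\[
\delta\,\nu(\{x \in K: b \leq |x|+m\}) \geq 2^{-m}.
\]
Raise $g(0)$ to such an $m$. Then $L(b,g)$ contains the set displayed above, so $g \in R_b$ by \eqref{i:average}.

To see that $R_b$ is closed, let $g_j \in R_b$ converge to $g$; we may assume that $g_j(0)=g(0)$ for all $j$. Given $\mu$ with $\mu(B_b)=1$, choose $t_j$ so that $Z_j=L(b,g_j)-t_j$ satisfies $\mu(Z_j) \geq 2^{-g(0)}$. Each $Z_j$ meets $B_b$, so all the $t_j$ lie in the compact set $L(b,\sup_i g_i)-B_b$. Passing to a subsequence, we may assume that $t_j \to t$. The points that belong to infinitely many $Z_j$ form a set of $\mu$-measure at least $2^{-g(0)}$, and by \eqref{e:closed} this set is contained in $L(b,g)-t$. Hence $g \in R_b$.
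\end{proof}

Lemma \ref{l:select} now yields a continuous $\gamma$ with $\gamma(b) \in R_b$ for all $b$. By continuity at the zero sequence, there are $N,m \in \omega$ such that $\gamma(b)(0)=m$ for all $b$ in the closed set $V=\{b \in \Baire: b(n)=0 \text{ for all } n<N\}$. Define
\[
C=\bigcup_{b \in V} L(b,\gamma(b)) \subset A.
\]

\emph{The set $C$ is closed.} Suppose that $x_j \to x$, where $x_j \in L(b_j,\gamma(b_j))$ and $b_j \in V$. Since $b_j \leq |x_j|+m$, the sequence $(b_j)$ is bounded, so we may assume that it converges to some $b \in V$. Then $\gamma(b_j) \to \gamma(b)$, and \eqref{e:closed} gives $x \in L(b,\gamma(b)) \subset C$.

\emph{The set $C$ is not Haar-null.} Let $\mu$ be any measure. By countable additivity and inner regularity, there is a compact set $K$ with $\mu(K)>0$ whose elements all have the same first $N$ coordinates. Translating $\mu$, we may assume that these coordinates are $0$, so that $K \subset B_b$ for some $b \in V$. Applying $\gamma(b) \in R_b$ to the normalized restriction of $\mu$ to $B_b$, we obtain a $t$ with
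\[
\mu(C-t) \geq \mu(L(b,\gamma(b))-t) \geq 2^{-m}\mu(B_b)>0. \qedhere
\]
\end{proof}

\end{document}
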